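# On the invariants of base changes of pencils of curves: short proofs

Claude

*Autonomous unpublished manuscript*

## Introduction

In [Ta2], Tan determined how the numerical invariants of a pencil of curves behave under an arbitrary base change, and he bounded the contribution of each fiber. In this note we derive his base change formula from the Galois descent of a single divisor. We also give short proofs of the inequalities that accompany it, two of which come out in a sharper form.

A *fibration* $f:S\to C$ will be a morphism with connected fibers from a smooth complex projective surface onto a smooth curve. As in [Ta2], it is relatively minimal and of genus $g\ge 2$. Its relative invariants are
$$K_f^2=K_{S/C}^2,\qquad \chi_f=\deg f_*\omega_{S/C},\qquad e_f=\sum_F e_F,$$
where $e_F=\chi_{\rm top}(F)+2g-2$. Noether's formula reads $12\chi_f=K_f^2+e_f$. A fiber is *semistable* if it is reduced and nodal, and then $e_F$ is its number of nodes.

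For a base change $\pi:\widetilde C\to C$ of degree $d$, let $\widetilde f:\widetilde S\to\widetilde C$ be the relatively minimal model of $S\times_C\widetilde C$, which is unique. Put
$$K_\pi^2=K_f^2-\tfrac1dK_{\widetilde f}^2,\qquad e_\pi=e_f-\tfrac1de_{\widetilde f},\qquad \chi_\pi=\chi_f-\tfrac1d\chi_{\widetilde f}.$$

**Definition I.** Let $B_\pi$ be the branch locus of $\pi$, and $R_\pi=\pi^{-1}(B_\pi)$. Write $\mathcal B_\pi$ for the set of fibers of $f$ over $B_\pi$, and $\mathcal R_\pi$ for the set of fibers of $\widetilde f$ over $R_\pi$. The base change is *stabilizing* if every member of $\mathcal R_\pi$ is semistable.

**Definition II.** Let $M_F$ be the least common multiple of the multiplicities in the minimal embedded resolution of a fiber $F$. Let $\phi=\phi_F$ be a base change of degree $M_F$ that is totally ramified over $F$ and over some semistable fibers, and unramified elsewhere. It is stabilizing (this classical fact is reproved in Sect. 1.3). Put
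$$c_1^2(F)=K_\phi^2,\qquad c_2(F)=e_\phi,\qquad \chi_F=\chi_\phi .$$
These numbers are zero for semistable $F$, since then $M_F=1$. For a set of fibers we take their sums.

**Definition III.** A fibration is *trivial* if it is the projection of a product, and *isotrivial* if some $\widetilde f$ is trivial.

The main theorem of [Ta2] is the following.

**Theorem A.** *The invariants of $F$ do not depend on the choice of $\phi_F$. Every base change $\pi$ of degree $d$ satisfies*
$$K_\pi^2=c_1^2(\mathcal B_\pi)-\tfrac1dc_1^2(\mathcal R_\pi),\qquad e_\pi=c_2(\mathcal B_\pi)-\tfrac1dc_2(\mathcal R_\pi),\qquad \chi_\pi=\chi_{\mathcal B_\pi}-\tfrac1d\chi_{\mathcal R_\pi}.$$
*Moreover, passing from $f$ to $\widetilde f$ multiplies by $d$ each of the numbers*
$$I_K(f)=K_f^2-\sum_Fc_1^2(F),\qquad I_e(f)=e_f-\sum_Fc_2(F),\qquad I_\chi(f)=\chi_f-\sum_F\chi_F .$$

**Corollary.** 1) *We have $K_\pi^2\le c_1^2(\mathcal B_\pi)$, $e_\pi\le c_2(\mathcal B_\pi)$ and $\chi_\pi\le\chi_{\mathcal B_\pi}$. Each is an equality iff $\pi$ is stabilizing.*

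2) *The numbers $I_K(f)$, $I_\chi(f)$, $I_e(f)$ are nonnegative. Each of the first two vanishes iff $f$ is isotrivial. The third vanishes iff a semistable model of $f$ is smooth.*

3) *For non-isotrivial $f$ and stabilizing $\pi$,*
$$K_{\widetilde f}^2/\chi_{\widetilde f}=\big(K_f^2-c_1^2(\mathcal B_\pi)\big)\big/\big(\chi_f-\chi_{\mathcal B_\pi}\big).$$

We also prove the other three theorems stated in the introduction of [Ta2].

**Theorem B.** *Every fiber satisfies $c_1^2(F)\le 2c_2(F)$. Equality holds iff $F$ is a multiple of a reduced curve with at most nodes. Consequently $K_\pi^2\le8\chi_\pi$ for stabilizing $\pi$. If $f$ is isotrivial, then $K_S^2\le 8\chi(\mathcal O_S)$, and equality holds iff every fiber is a multiple of a smooth curve.*

Let $\theta_F\in(0,1]$ be the log canonical threshold of $F$ in $S$ (Sect. 1.2).

**Theorem C.** *Every fiber satisfies*
$$0\le c_1^2(F)\le(4g-4)(1-\theta_F)<4g-4,$$
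*and $c_1^2(F)=0$ iff $F$ is semistable.*

**Theorem D.** *If $f$ is non-trivial, with singular fibers $F_1,\dots,F_s$, then*
$$K_f^2\le(2g-2)\Big(2g(C)-2+3s-2\sum_{i=1}^s\theta_{F_i}\Big).$$
*In particular $K_f^2\le(2g-2)(2g(C)-2+3s)$, and this is strict when $s>0$.*

Apart from the terms involving $\theta_F$, which appear to be new, these statements are in [Ta2]. The positivity of the invariants goes back to [Be2, Xi, Ta1]. J. Lu and Tan [LT] proved the optimal bound $c_1^2(F)\le4g-\frac{24}5$, which Theorem C does not recover, and classified the fibers with $2c_2(F)-c_1^2(F)<6$. Up to a factor, this difference is the local signature defect studied by Ashikaga [As].

Tan proves Theorem A by first showing that the invariants are independent of the semistable reduction and additive over the fibers. Additivity rests on a local formula for $K_\pi^2$, obtained by resolving cyclic covers. The theorem has since been expressed through the moduli space of curves [Ta4, LT], and as an identity of divisors by Enokizono [En, Sect. 5]. That identity, and the comparison of Hodge determinants used for Faltings' stable height and the base change conductor (see [EHN, Sects. 1 and 3]), are the closest precedents for our argument. Here one descent gives independence, additivity and the formula together. The only singularity it involves is $xy=u^k$, and it uses neither intersection theory nor moduli spaces.

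For Theorems B and C we keep the classical construction of $\phi_F$ used in [Ta2]. We do not need the canonical cycles of the cyclic covers, the induction on Milnor numbers, or the separate study of extremal fibers. Theorem B becomes a count of blow-ups and nodes. Theorem C follows by applying the negativity lemma argument [KM, Lemma 3.39] to the effective divisor that appears in [Ta3, Lemma 1.3]. The coefficient $1-\theta_F$ is the one familiar from Kodaira's canonical bundle formula.

**Notations.** Following [Ta2], put $[a,b]=\gcd(a,b)^2/ab$. Note that $[a,b]\le a/b$, and that $[a,b]\le\frac12$ if $a\ne b$. We use freely that $K_{S/C}$ has nonnegative degree on all components of fibers. We also use Zariski's lemma [BPV, III.8.2]: a divisor supported on a fiber has nonpositive square, and the square is zero only for rational multiples of the fiber.

## 1 Preliminaries and local lemmas

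### 1.1 Base change at a semistable fiber

Recall that $xy=u^k$ is a normal surface whose dualizing sheaf is generated by $dx\wedge du/x$. Its minimal resolution $\mu:V'\to V$ satisfies $\omega_{V'}=\mu^*\omega_V$, hence $\mu_*\omega_{V'}=\omega_V$. The curve $u=0$ on $V'$ is reduced and has $k$ nodes.

**Lemma 1.1.** *Let $\pi$ have ramification index $k$ at $q\in\widetilde C$, and let $F$, $\widetilde F$ be the fibers over $\pi(q)$ and $q$. Suppose that $k=1$ or that $F$ is semistable. Then $e_{\widetilde F}=ke_F$, and the natural generic identification of $\widetilde f_*\omega_{\widetilde S/\widetilde C}$ with $\pi^*f_*\omega_{S/C}$ is an isomorphism at $q$. If $F$ is semistable, so is $\widetilde F$.*

*Proof.* Work over a neighborhood of $q$, and let $V=S\times_C\widetilde C$. The sheaf $\omega_{V/\widetilde C}$ is the pullback of $\omega_{S/C}$. So it is nef on fibers, and its direct image is $\pi^*f_*\omega_{S/C}$ by flat base change.

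If $k=1$, then $V=\widetilde S$. If $F$ is semistable, then $V$ is smooth except over the nodes of $F$, where its equation is $xy=u^k$. The canonical sheaf of its minimal resolution $V'$ is nef on fibers, so $V'=\widetilde S$. The assertions now follow from the facts just recalled. **Q.E.D.**

This is the only lemma used in Sect. 2.

### 1.2 Embedded resolution of a fiber

Starting from $F$, blow up the singular points of the reduced total transform that are not nodes, until none is left. Call the result $\sigma:X\to S$. Let $m_1,\dots,m_r\ge2$ be the multiplicities of the reduced total transforms at the successive centers. Let $E_1,\dots,E_r$ be the total transforms on $X$ of the exceptional curves, so that $E_iE_j=-\delta_{ij}$. Put $F'=\sigma^*F$ and $N=F'_{\rm red}$. Then
$$K_X=\sigma^*K_S+\sum E_i,\qquad N=\sigma^*F_{\rm red}-\sum(m_i-1)E_i. \tag{1}$$
Hence the divisor $A=N+\sum E_i$ satisfies
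$$F'-A=\sigma^*(F-F_{\rm red})+\sum(m_i-2)E_i\ \ge 0. \tag{2}$$
The *log canonical threshold* $\theta_F$ is the largest number with $\theta_FF'\le A$. Since $N\le A\le F'$, we have $0<\theta_F\le1$.

Let $\nu$ be the number of nodes of $N$. Let $\beta$ be the sum of $[a,b]$ over these nodes, where $a,b$ are the multiplicities in $F'$ of the two branches.

**Lemma 1.2.** 1) *There are at most twice as many centers with $m_i=2$ as with $m_i\ge3$.*

2) *If $r>0$, then $2(\nu-\beta)>r$.*

*Proof.* 1) A center of multiplicity 2 has equation $y^2=x^k$ with $k\ge3$. Blowing it up gives the reduced total transform $x(y^2-x^{k-2})=0$. This is a triple point if $k\ge4$. If $k=3$, it is a tacnode, which is the case $k=4$. So every double center has a triple center in its first or second infinitesimal neighborhood. A given center lies in the first neighborhood of at most one point, and in the second neighborhood of at most one point. This proves 1).

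2) The number $2(\nu-\beta)$ is the sum over the nodes of the nonnegative terms $2(1-[a,b])$. Since $N$ is connected, it can be built from the strict transform of $F_{\rm red}$ by attaching the exceptional curves one at a time. So at least $r$ nodes lie on exceptional curves.

At such a node, the component created later comes from blowing up a point of the other component, at which the reduced fiber was singular. Its multiplicity is therefore strictly larger. Thus $a\neq b$, and the node contributes at least 1.

The last center has $m_r\ge3$, because a double center is always followed by another center. So $E_r$ meets $m_r\geq 3$ branches transversally, and its multiplicity $b$ is the sum of theirs. One of them has multiplicity $a\le b/3$, and that node contributes at least $\frac43$. **Q.E.D.**

### 1.3 The construction of $\phi_F$

Let $d=M_F$. Add to $f(F)$ distinct points with smooth fibers until the degree is divisible by $d$. The resulting divisor is divisible by $d$ in $\operatorname{Pic}C$, so it is the branch locus of a totally ramified cyclic cover $\phi:\widetilde C\to C$ of degree $d$.

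Let $Y$ be the minimal resolution of the normalization of $X\times_C\widetilde C$. Let $\tau:Y\to X$ and $\rho:Y\to\widetilde S$ be the natural morphisms. Let $\Phi$ be the fiber of $Y$ over $F$, so that $\tau^*F'=d\Phi$. The next lemma is classical (cf. [BPV, III.10], [Ta2, Sect. 1.2]); we include its proof.

**Lemma 1.3.** *The fiber $\Phi$ is reduced and nodal, with $d\beta$ nodes. Moreover*
$$K_{Y/\widetilde C}\sim\tau^*L,\qquad\text{where}\quad L=K_{X/C}+N-F'=\sigma^*K_{S/C}-(F'-A).$$

*Proof.* Near $f(F)$, write $\phi$ as $t=u^d$. At a smooth point of $N$ we may take $t=x^a$. The normalization then consists of $a$ smooth sheets $x=\zeta u^{d/a}$, $\zeta^a=1$, with coordinates $(u,y)$. On each sheet $dx\wedge dy/x$ is a nonzero constant times $du\wedge dy/u$.

At a node we may take $t=x^ay^b$. Write $h=\gcd(a,b)$, $a=ha'$, $b=hb'$ and $d=ha'b'k$. The surface $u^d=x^ay^b$ is a union of $h$ surfaces, each of which becomes $u^{a'b'k}=x^{a'}y^{b'}$ after rescaling $x$. The normal surface $vw=u^k$ maps finitely to this one by $x=v^{b'}$, $y=w^{a'}$. As $a'$ and $b'$ are coprime, the map is bijective over $u\ne0$, so it is the normalization. By Sect. 1.1, $\Phi$ is reduced over our node and has $hk=d[a,b]$ nodes there. Also
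$$\frac{dx\wedge dy}{xy}=\frac{a'b'k}{u}\cdot\frac{dv\wedge du}{v}.$$

In both cases a generator of $\omega_X(N)$ pulls back to a generator of $\omega_Y(\Phi)$. Dividing by $dt/t$, a constant multiple of $du/u$, gives the formula near $\Phi$. Away from $\Phi$, either $\phi$ is étale or $f$ is smooth, so $Y$ is the fiber product and the formula is clear. The two identifications agree on the generic fiber. **Q.E.D.**

A $(-1)$-curve in a reduced fiber meets the rest of the fiber transversally in one point. So its contraction keeps the fiber reduced and nodal, and $\phi$ is stabilizing. The computation was local and used only $M_F\mid d$. Hence $F$ becomes semistable at any point whose ramification index is divisible by $M_F$.

## 2 On the effect of a base change

### 2.1 The invariants as degrees of divisors

Fix a basis $\eta_1,\dots,\eta_g$ over $\mathbb C(C)$ of the regular 1-forms on the generic fiber of $f$. For a cover $C'\to C$ with pullback fibration $f':S'\to C'$, the product $\eta_1\wedge\dots\wedge\eta_g$ is a nonzero rational section of $\det f'_*\omega_{S'/C'}$. Define three divisors on $C'$:
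$$Z_\chi(C')=\operatorname{div}(\eta_1\wedge\dots\wedge\eta_g),\qquad Z_e(C')=\sum_{p\in C'}e_{f'^*(p)}\,p,\qquad Z_K(C')=12Z_\chi(C')-Z_e(C').$$
Their degrees are $\chi_{f'}$, $e_{f'}$ and $K_{f'}^2$.

Let $Z$ stand for any one of the three. For a morphism $\psi:C''\to C'$ of covers of $C$, the corresponding invariant $\chi_\psi$, $e_\psi$ or $K^2_\psi$ is
$$z_\psi=\frac1{\deg\psi}\deg\big(\psi^*Z(C')-Z(C'')\big).$$
Lemma 1.1 says that

$(*)$ *the divisor $\psi^*Z(C')-Z(C'')$ is supported over those branch points of $\psi$ whose fibers are not semistable.*

### 2.2 Proof of Theorem A

Only finitely many covers of $C$ occur in the statement: $\widetilde C$, and the sources of the $\phi_F$ for the non-semistable fibers $F$ of $f$ and $\widetilde f$. Realize them all as intermediate covers of one Galois cover $\widehat C\to C$.

By uniqueness of the relatively minimal model, the Galois group acts on the pullback fibration over $\widehat C$, and it fixes the $\eta_i$. So $Z(\widehat C)$ is invariant, and it is therefore the pullback of a $\mathbb Q$-divisor $W$ on $C$. For each intermediate cover $\gamma:C'\to C$, write
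$$Z(C')=\gamma^*W+\sum_{p\in C'}\Delta_p\,p. \tag{3}$$

Applying $(*)$ to $\widehat C\to C'$ shows that $\Delta_p=0$ whenever the fiber over $p$ is semistable. For a morphism $\psi:C''\to C'$ of intermediate covers, the pullbacks of $W$ cancel in $\psi^*Z(C')-Z(C'')$. So $(*)$ gives
$$z_\psi=\sum_{p\in B_\psi}\Delta_p-\frac1{\deg\psi}\sum_{q\in R_\psi}\Delta_q. \tag{4}$$

First take $\psi=\phi_F$, where $F$ is the fiber over $p$. All the other fibers occurring in (4) are semistable, so $z_{\phi_F}=\Delta_p$. Thus $\Delta_p$ is the invariant of $F$. Any two choices of $\phi_F$ can be included among our covers, so the invariant does not depend on the choice.

Now take $\psi=\pi$. Then (4) is the required formula. Finally, (3) shows that the corresponding numbers $I(f)$ and $I(\widetilde f)$ are $\deg W$ and $\deg\pi^*W=d\deg W$. **Q.E.D.**

## 3 On the invariants of a fiber

We keep the notation of Sects. 1.2 and 1.3.

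### 3.1 Proof of Theorem C

On $Y$, put $P=\tau^*\sigma^*K_{S/C}$ and $Q=\rho^*K_{\widetilde S/\widetilde C}$. Both have nonnegative degree on the components of $\Phi$, and $P\Phi=Q\Phi=2g-2$. Write $K_{Y/\widetilde C}\sim Q+J$, where $J$ is effective and $\rho$-exceptional, hence supported on $\Phi$. By Lemma 1.3 and (2),
$$P-Q\sim D:=\tau^*(F'-A)+J\ \ge0 .$$
Therefore
$$d\,c_1^2(F)=P^2-Q^2=(P+Q)D\ \ge 0. \tag{5}$$

For the upper bound it suffices, by (5), to show that the $\mathbb Q$-divisor
$$G=(1-\theta_F)d\Phi-D=\tau^*(A-\theta_FF')-J$$
is effective. Write $G=G_+-G_-$, with $G_\pm$ effective and without common components. Since $A\ge\theta_FF'$, we have $G_-\le J$. So $G_-$ is $\rho$-exceptional, and $QG_-=\Phi G_-=0$. Hence
$$-G_-^2\le GG_-=-DG_-=-PG_-\le0 .$$
The intersection form on the $\rho$-exceptional curves is negative definite, so $G_-=0$.

Suppose that $c_1^2(F)=0$. Then $PD=QD=0$ by (5), so $D^2=0$. By Zariski's lemma $D$ is a multiple of $\Phi$, and $PD=0$ gives $D=0$. By (2), $F$ is reduced and every $m_i$ equals 2. Lemma 1.2 then forces $r=0$, so $F$ is semistable. The converse was noted in Definition II. **Q.E.D.**

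### 3.2 Proof of Theorem B

Let $c$ be the number of curves contracted by $\rho$. By Lemma 1.3, $K^2_{\widetilde f}=dL^2+c$, and the fiber of $\widetilde f$ over $F$ has $d\beta-c$ nodes. Every other singular fiber of $f$ is repeated $d$ times. Writing $K=K_{X/C}$, we have $K_f^2=K^2+r$. Thus
$$c_1^2(F)=K^2-L^2+r-\frac cd,\qquad c_2(F)=e_F-\beta+\frac cd. \tag{6}$$

Put $H=F'-N$, so that $L=K-H$ and $H^2=N^2$. As $N$ is nodal, adjunction gives $\chi_{\rm top}(N)=\nu-(K+N)N$. Also $\chi_{\rm top}(F)=\chi_{\rm top}(N)-r$ and $KF'=2g-2$. Hence
$$K^2-L^2=2KH-N^2,\qquad e_F=KH-N^2+\nu-r .$$
By (1), $-N^2=-F_{\rm red}^2+\sum(m_i-1)^2$. Substituting in (6), we obtain
$$2c_2(F)-c_1^2(F)=\frac{3c}d+\big(-F_{\rm red}^2\big)+\sum_{i=1}^r\big((m_i-1)^2-2\big)+\big(2(\nu-\beta)-r\big). \tag{7}$$

All four terms are nonnegative. For the second, this is Zariski's lemma. In the third, a double center contributes $-1$ and any other center at least $2$, so Lemma 1.2, 1) applies. The fourth is clearly nonnegative if $r=0$, and it is positive if $r>0$ by Lemma 1.2, 2).

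If (7) vanishes, then $r=0$ and $F_{\rm red}^2=0$. So $F_{\rm red}$ is nodal and $F=nF_{\rm red}$ for some $n$. Conversely, such a fiber has $r=0$, $F_{\rm red}^2=0$ and $\beta=\nu$. Moreover $L=K_{S/C}-(1-\frac1n)F$ is nef on fibers, so $c=0$ by Lemma 1.3. Thus (7) vanishes.

By Noether's formula the inequality is equivalent to $c_1^2(F)\le8\chi_F$. Theorem A then gives $K_\pi^2\le8\chi_\pi$ for stabilizing $\pi$.

Finally let $f$ be isotrivial. Theorem A, applied with $\widetilde f$ trivial, gives $I_K(f)=I_\chi(f)=I_e(f)=0$. Hence
$$K_S^2-8\chi(\mathcal O_S)=K_f^2-8\chi_f=\sum_F\big(c_1^2(F)-8\chi_F\big)\le0 .$$
Equality holds iff every fiber is a multiple of a curve with at most nodes. For such a fiber, (6) shows that $e_F-c_2(F)$ is the number of nodes. Since $I_e(f)=0$, there are none. **Q.E.D.**

*Example.* If $F=nF_{\rm red}$ with $F_{\rm red}$ nodal, then $\theta_F=1/n$ and $G=0$. So $c_1^2(F)=(4g-4)(1-\theta_F)$, and the bound of Theorem C is attained.

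## 4 Applications

### 4.1 Proof of the Corollary

We use the following classical facts [Ar, Be2, BPV]. The numbers $K_f^2$, $\chi_f$, $e_f$ are nonnegative. Each of the first two vanishes iff $f$ is locally trivial, and the third vanishes iff $f$ is smooth.

By Theorems B and C and Noether's formula, all three invariants of a non-semistable fiber are positive. So 1) follows from Theorem A.

For 2), take a base change dominating all the $\phi_F$. Then $\widetilde f$ is semistable by Lemma 1.1. For any semistable $\widetilde f$, Theorem A gives
$$dI_K(f)=K^2_{\widetilde f},\qquad dI_\chi(f)=\chi_{\widetilde f},\qquad dI_e(f)=e_{\widetilde f}.$$
A locally trivial fibration is isotrivial, because its fiber has a finite automorphism group. Conversely, if $f$ is isotrivial, we may take $\widetilde f$ trivial. This proves 2).

In 3), Theorem A identifies the numerator and denominator with $K^2_{\widetilde f}/d$ and $\chi_{\widetilde f}/d$. The latter is nonzero because $\widetilde f$ is not locally trivial. **Q.E.D.**

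### 4.2 Proof of Theorem D

As in [Ta2], we reduce to Vojta's inequality [Vo]: a non-trivial *semistable* fibration with $s$ singular fibers satisfies
$$K_f^2\le(2g-2)(2g(C)-2+s).$$
This settles the case $s=0$, so assume $s>0$. A non-trivial fibration over $\mathbb P^1$ has at least two singular fibers ([Be1]; see [Ta3, Sect. 1]). Hence $2g(C)-2+s\ge0$.

Let $C^\circ$ be the complement of the critical values, and let $M$ be a common multiple of the $M_{F_i}$. If $s\ge2$, a small loop around any puncture has order $M$ in $H_1(C^\circ,\mathbb Z/M)$. This finite quotient of $\pi_1(C^\circ)$ defines a base change $\pi$ that is étale over $C^\circ$ and has index $M$ over every puncture. If $s=1$, then $g(C)>0$, and we make the same construction after a connected étale double cover of $C$. In both cases $\widetilde f$ is semistable by Sect. 1.3.

Let $d=\deg\pi$, and let $\widetilde s$ be the number of singular fibers of $\widetilde f$. They all lie over the punctures, so Hurwitz's formula gives
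$$2g(\widetilde C)-2+\widetilde s\le d\,(2g(C)-2+s).$$
Therefore
$$I_K(f)=\tfrac1dK^2_{\widetilde f}\le(2g-2)(2g(C)-2+s).$$
This follows from Vojta's inequality if $\widetilde f$ is non-trivial, and the left side is zero otherwise. Since $K_f^2=I_K(f)+\sum c_1^2(F_i)$, Theorem C completes the proof. **Q.E.D.**
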